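\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slN}{\mathfrak{sl}_N}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\Rel}{\mathcal{R}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the length of the Lee--Gornik spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18, 05C15, 03F20}

\begin{abstract}
B.~Gornik~\cite{Gornik} constructed a spectral sequence starting at the $\slN$ Khovanov--Rozansky homology of a link, generalizing Lee's. It has been conjectured that only its first differential can be nonzero. Manolescu and Marengon~\cite{MM} disproved this for $N=2$. We disprove it for every $N\geq3$, and show that the number of nontrivial pages is unbounded in the strong sense that differentials of arbitrarily large length occur, for Gornik's deformation and for every other separable one. For $N=3$ there is an alternating counterexample with twelve crossings. We also prove that, for each $N\geq3$, the separable deformations give infinitely many different filtered link homologies. Both results come from realizing the coloring ring of an arbitrary graph as the top homology group of a link.
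\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Most topological applications of Khovanov--Rozansky homology~\cite{KR} pass through a deformation. By a \emph{potential} we will mean a monic polynomial $p\in\C[x]$ of degree $N$ with distinct roots. A potential determines a filtered deformation of the $\slN$ complex of a link, and hence a spectral sequence which starts at $\slN$ homology and converges to a filtered vector space whose dimension depends only on the number of components. The case $p=x^2-1$ is due to Lee~\cite{Lee}, the case $p=x^N-1$ to Gornik~\cite{Gornik}, and the general case to Wu~\cite{Wu09} and Lobb~\cite{Lobb}.

It is natural to ask how quickly this spectral sequence collapses. For Gornik's potential, every differential changes the quantum grading by a multiple of $2N$. The \emph{collapse conjecture} asserts that only the first of these, which changes it by exactly $2N$, can be nonzero; see~\cite[Section 2]{Lewark}. For $N=2$ this holds for alternating links~\cite{Lee}, and it would have implied the knight move conjecture of~\cite{BarNatan}. Manolescu and Marengon found a counterexample for $N=2$ by a computer calculation~\cite{MM}. For general $N$, Wu~\cite{Wu15} showed that the page of collapse is governed by torsion in equivariant homology, and bounded it in terms of homological thickness. We know of no earlier counterexample for any $N\geq3$.

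Our main result, Theorem~\ref{thm:long}, is that the conjecture fails for all $N\geq3$, and by an arbitrarily large margin: for every potential of degree $N\geq 3$ and every $\ell$, some link has a nonzero differential changing the quantum grading by more than $2\ell$. The first counterexamples are small. There is one with $N+1$ components, and for $N=3$ one can take four round circles clasped along the edges of a tetrahedron. No computer calculation is involved.

A second question concerns the dependence on $p$. Lewark and Lobb~\cite{LL} discovered that, once $N\geq3$, different potentials can give different filtered homologies, and they began sorting potentials into equivalence classes accordingly. Any one link distinguishes only finitely many classes. We prove in Theorem~\ref{thm:classes} that all links together distinguish infinitely many, for each $N\geq3$.

The method resembles the proof by Lipshitz, Ng and Sarkar that the filtered Plamenevskaya invariant is unchanged by flypes~\cite[Section 4.4]{LNS}. They have a cycle which bounds in the deformed complex for soft reasons, so that the only issue is the filtration level of a primitive. They observe that locality and the homological grading confine the primitive to a few vertices of the cube of resolutions, where its level can be read off. In their setting the level turns out to be as good as possible. In ours, a similar confinement lets us make it as bad as we like. To a graph $G$ we associate a link $L_G$ and a class $\psi_G$ in its top homological degree. The class dies in the deformed homology exactly when $G$ has no $N$-coloring. The homological grading forces any primitive to be a sum of local terms, one for each edge of $G$ (Theorem~\ref{thm:realize}). Such a sum is a Nullstellensatz certificate that $G$ is not colorable, and its filtration level is the degree of the certificate.

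Degrees of such certificates have been studied in combinatorics and proof complexity. The equations go back to Bayer~\cite{Bayer}. Proposition~\ref{prop:first} extends a bound of De Loera, Lee, Margulies and Onn for $N=3$~\cite{DLMO}. Proposition~\ref{prop:unbounded} is a weak form of a theorem of Lauria and Nordstr\"om~\cite{LN}, for which we include a short proof using Grigoriev's argument for parity constraints~\cite{Grigoriev}. A different connection between graph coloring and link homology appears in~\cite{HGR}.

All of our examples have several components. We do not know whether the collapse conjecture holds for \emph{knots} when $N\geq3$; see Remark~\ref{rem:knots}.

\section{Some constructions from graph coloring}\label{sec:graphs}

This section contains the algebra we need, and involves no topology. We introduce the coloring ring in Section~\ref{ssec:ring} and a way of building graphs in Section~\ref{ssec:gadgets}. We then bound degrees of certificates (Section~\ref{ssec:degree}) and study the dependence on the potential (Section~\ref{ssec:roots}).

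Throughout, $N\geq3$. Graphs are finite and simple, with no isolated vertices. A \emph{coloring} is a map from the vertices to $\{1,\dots,N\}$ taking different values at adjacent vertices.

\subsection{The coloring ring}\label{ssec:ring}

Given a potential $p$, let $P(x)=h^Np(x/h)\in\C[h,x]$ be its homogenization, and write
\[
p[x,y]=\frac{p(x)-p(y)}{x-y},\qquad P[x,y]=\frac{P(x)-P(y)}{x-y}.
\]

\begin{definition}
The \emph{coloring ring} of a graph $G=(V,E)$ is
\[
R_p(G)=\C[h]\bigl[x_v : v\in V\bigr]\big/\bigl(P(x_v)\text{ for }v\in V,\ \ P[x_u,x_v]\text{ for }uv\in E\bigr),
\]
graded so that $h$ and the $x_v$ have degree $1$.
\end{definition}

Let $X_p(G)\subset\C^V$ be the set of colorings of $G$, with the roots of $p$ used as the colors. For a finite set $Y\subset\C^V$, let $\Filt_d(Y)$ be the space of functions on $Y$ given by polynomials of degree at most $d$.

\begin{lemma}\label{lem:ring}
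The quotient $R_p(G)/(h-1)$ is the algebra of functions on $X_p(G)$, and the image in it of the degree $d$ part of $R_p(G)$ is $\Filt_d(X_p(G))$. If $G$ has no coloring, then $h$ is nilpotent in $R_p(G)$.
\end{lemma}

\begin{proof}
The relations $p(x_v)=0$ define the algebra of functions on all maps from $V$ to the roots of $p$. Since the roots are simple, $p[r,r']$ vanishes at a pair of roots if and only if $r\neq r'$. This gives the first sentence. If there is no coloring, then $(1-h)f=1$ for some $f\in R_p(G)$. Comparing degrees shows that the degree $i$ part of $f$ is $h^i$, so $h^i=0$ for large $i$.
\end{proof}

For $G$ with no coloring, let $\ell_p(G)$ be the least $\ell$ with $h^\ell=0$ in $R_p(G)$. Setting $h=1$ in such a relation gives an identity
\begin{equation}\label{eq:certificate}
1=\sum_{v\in V}f_v\,p(x_v)+\sum_{uv\in E}g_{uv}\,p[x_u,x_v]
\end{equation}
in which each summand is a polynomial of degree at most $\ell_p(G)$.

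\subsection{Gadgets}\label{ssec:gadgets}

Let $K_N^n$ be the graph with vertex set $\{1,\dots,N\}^n$ in which two tuples are adjacent if they differ in every coordinate. Greenwell and Lov\'asz~\cite{GL} proved that, for $N\geq3$, every coloring of $K_N^n$ is a coordinate projection followed by a permutation of the colors. The following consequence is standard.

\begin{lemma}\label{lem:gadget}
Let $T$ be a finite set, and let $\Rel$ be a nonempty set of surjections $T\to\{1,\dots,N\}$ which is invariant under the symmetric group $S_N$. There is a graph $\Gamma$, containing $T$ as a set of pairwise nonadjacent vertices, whose colorings restrict on $T$ to exactly the elements of $\Rel$. Moreover, one can choose for each $c\in\Rel$ a coloring $\hat c$ of $\Gamma$ extending $c$, so that $\widehat{\pi c}=\pi\hat c$ for all $\pi\in S_N$.
\end{lemma}

\begin{proof}
Start with $K_N^n$, with coordinates indexed by $\Rel$. For $t\in T$, join $t$ to every neighbor of the tuple $(c(t))_{c\in\Rel}$. If $K_N^n$ is colored by the coordinate $c$ followed by $\pi$, these neighbors use every color except $\pi c(t)$. So the coloring extends uniquely to $T$, by $\pi c$. For the last claim, note that $S_N$ acts freely on $\Rel$; choose an extension for one element of each orbit and translate it.
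\end{proof}

We call $\Gamma$ a \emph{gadget} and the elements of $T$ its \emph{terminals}. The graphs below consist of a \emph{palette} of $N$ pairwise adjacent vertices $t_1,\dots,t_N$, some further vertices, and gadgets glued on along their terminals. A coloring is \emph{normalized} if $t_i$ has color $i$ for every $i$. When the terminals of a gadget include the palette, it is enough to describe the normalized elements of $\Rel$.

\subsection{Degrees of certificates}\label{ssec:degree}

\begin{proposition}\label{prop:first}
Let $p=x^N-1$. Then $h^N\neq0$ in $R_p(G)$ for every graph $G$. In particular, $\ell_p(G)>N$ whenever $G$ has no coloring.
\end{proposition}

\begin{proof}
Define a linear functional $\varepsilon$ on homogeneous polynomials of degree $N$ as follows. Set $\varepsilon(h^N)=1$, and let $\varepsilon$ vanish on all other monomials divisible by $h$. On a monomial in the $x_v$ which involves exactly $j$ different variables, let $\varepsilon$ equal
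\[
1,\qquad -\frac1{N-1},\qquad \frac2{(N-1)(N-2)},\qquad 0
\]
for $j=1$, $j=2$, $j=3$ and $j\geq4$, respectively.

The relations in degree $N$ are spanned by $x_v^N-h^N$, by $hP[x_u,x_v]$, and by $x_wP[x_u,x_v]$, where $P[x_u,x_v]=\sum_{i=0}^{N-1}x_u^ix_v^{N-1-i}$. Clearly $\varepsilon$ kills the first two kinds. For the third, its value is
\[
1-(N-1)\cdot\frac1{N-1}=0\quad\text{or}\quad-\frac2{N-1}+(N-2)\cdot\frac2{(N-1)(N-2)}=0,
\]
according as $w\in\{u,v\}$ or not. So $\varepsilon$ descends to $R_p(G)$, where it detects $h^N$.
\end{proof}

\begin{proposition}\label{prop:unbounded}
For each $m\geq2$ there is a graph $G_m$ with no coloring such that $\ell_p(G_m)\geq 3m/8-1$ for every potential $p$ of degree $N$.
\end{proposition}

\begin{proof}
Take a palette and an $m\times m$ array of further vertices. Call each row and each column a \emph{line}. Put $\epsilon_\Lambda=-1$ for the first column and $\epsilon_\Lambda=1$ for every other line $\Lambda$. For each line attach a gadget, whose terminals are the palette and the vertices of the line, imposing the following condition: these vertices have color $1$ or $2$, and, when the colors are read as the signs $+1$ and $-1$, their product is $\epsilon_\Lambda$. The resulting graph $G_m$ has no coloring, as one sees by multiplying all the signs by rows and by columns.

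Let $\mathcal A$ be the algebra of functions on $\{\pm1\}^{m\times m}$. It has a basis of monomials $\chi_S$, indexed by subsets $S$ of the array, and we filter it by the degree $|S|$. Let $r_1,\dots,r_N$ be the roots of $p$. Substitute an element of $\mathcal A$ for each variable $x_v$, as follows.
\begin{itemize}
\item For $v=t_i$, use the constant $r_i$.
\item For $v$ in the array, use $r_1$ or $r_2$ according to the sign at $v$.
\item For any other vertex $v$ in the gadget of $\Lambda$, use $r_{\hat c(v)}$ when the signs on $\Lambda$ define an allowed terminal coloring $c$, and use $r_1$ otherwise.
\end{itemize}
Each of these functions depends on at most $m$ signs, and so has degree at most $m$.

Apply the substitution to~\eqref{eq:certificate}, and write $\ell=\ell_p(G_m)$. The summands coming from vertices and from edges of the palette become zero. A summand coming from an edge in the gadget of $\Lambda$ becomes a function $\phi$, of degree at most $\ell m$, which vanishes wherever $\chi_\Lambda=\epsilon_\Lambda$. Thus $\phi=\frac12\phi\cdot(1-\epsilon_\Lambda\chi_\Lambda)$, and we obtain
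\begin{equation}\label{eq:parity}
1=\sum_\Lambda\phi_\Lambda\,(1-\epsilon_\Lambda\chi_\Lambda),\qquad\deg\phi_\Lambda\leq\ell m.
\end{equation}

Call $S$ \emph{short} if it is the mod $2$ sum of a set of at most $m/2$ lines. This set is unique, because two different sets of lines have the same sum only if they are complementary. Define a functional $\varepsilon$ on $\mathcal A$ by letting $\varepsilon(\chi_S)$ be the product of the $\epsilon_\Lambda$ over this set if $S$ is short, and $0$ otherwise. In particular $\varepsilon(1)=1$.

The sum of $a$ rows and $b$ columns has $jm-2ab\geq j(m-j/2)$ elements, where $j=a+b$. For $m/2<j\leq m$ this exceeds $3m^2/8$. Suppose that $(\ell+1)m<3m^2/8$, and let $|S|\leq\ell m$. Then $S$ and $S+\Lambda$ both have fewer than $3m^2/8$ elements, so if one of them is short then so is the other. In either case $\varepsilon(\chi_S(1-\epsilon_\Lambda\chi_\Lambda))=0$. So $\varepsilon$ kills the right side of~\eqref{eq:parity}, which is a contradiction.
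\end{proof}

\subsection{Dependence on the roots}\label{ssec:roots}

Call two potentials $p,p'$ of degree $N$ \emph{chromatically equivalent} if $\dim\Filt_d(X_p(G))=\dim\Filt_d(X_{p'}(G))$ for all $G$ and $d$.

\begin{proposition}\label{prop:chromatic}
There are infinitely many chromatic equivalence classes of potentials of degree $N$.
\end{proposition}

We need some notation and two lemmas. Let $G$ be a colorable graph with a palette, and let $r=(r_1,\dots,r_N)$ be a tuple of distinct complex numbers. Let $Y_G(r)\subset\C^V$ consist of the points $(r_{c(v)})_{v\in V}$, where $c$ runs over the normalized colorings. The number $\dim\Filt_d(Y_G(r))$ is the rank of a matrix whose entries are polynomials in $r$, and it equals $|Y_G(r)|$ once $d\geq|Y_G(r)|$. So these dimensions simultaneously take their maximal values on a nonempty Zariski open set. Call $r$ \emph{$G$-special} if some permutation of $r$ lies outside this set. The $G$-special tuples lie in a proper Zariski closed subset of $\C^N$.

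\begin{lemma}\label{lem:special}
If two potentials are chromatically equivalent and the roots of one are $G$-special, then so are the roots of the other.
\end{lemma}

\begin{proof}
For a nonempty finite set $Y\subset\C^V$, put
\[
\mu(Y)=\frac1{|Y|}\sum_{d\geq0}\bigl(|Y|-\dim\Filt_d(Y)\bigr).
\]
This is the average degree in the associated graded space of functions on $Y$, so $\mu(Y\times Y')=\mu(Y)+\mu(Y')$. Let $\bar\mu_G(r)$ be the average of $\mu(Y_G(\pi r))$ over $\pi\in S_N$. The function $\bar\mu_G$ attains its minimum exactly at the tuples which are not $G$-special. It therefore suffices to show that $\bar\mu_G(r)$ depends only on the chromatic equivalence class of the potential $p$ with roots $r$.

The set $X_p(G)$ is the disjoint union of the sets $Y_G(\pi r)$, which all have the same size. By Lagrange interpolation in the palette variables, the indicator function of each has degree at most $D=N(N-1)$. Hence
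\[
\bigoplus_\pi\Filt_{d-D}(Y_G(\pi r))\subset\Filt_d(X_p(G))\subset\bigoplus_\pi\Filt_d(Y_G(\pi r)),
\]
and so $\bar\mu_G(r)\leq\mu(X_p(G))\leq\bar\mu_G(r)+D$. Apply this to the graph $G^{(n)}$ obtained by gluing $n$ copies of $G$ along their palettes. Up to constant coordinates, $Y_{G^{(n)}}(\pi r)=Y_G(\pi r)^n$. Thus
\[
\bar\mu_G(r)=\lim_{n\to\infty}\frac1n\,\mu\bigl(X_p(G^{(n)})\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hyperplane}
For each integer $k\geq2$ there is a colorable graph $G$ with a palette such that every $r$ with $r_3-r_1=k(r_2-r_1)$ is $G$-special.
\end{lemma}

The plan is to impose a linear relation among some vertices which holds only on this hyperplane. The auxiliary vertices used to impose it might extend the relation off the hyperplane. To prevent this we hide the colors from them with random masks, a device borrowed from cryptography (compare~\cite{ISW}).

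\begin{proof}
\emph{The graph.} Put $w(1)=0$, $w(2)=1$, $w(3)=k$, and $M=k^2+1$. A \emph{register} is a set of vertices which stores an element of a given finite set as a string in two specified colors, using a fixed injective code. Besides the palette, take:
\begin{itemize}
\item vertices $u_1,\dots,u_k$;
\item for each $i\leq k$, vertices $s_{i1},s_{i2},s_{i3}$, and registers $f_i,f_i'$ with values in $(\Z/M)^3$, written in the colors of $s_{i1}$ and $s_{i2}$;
\item registers $z_0,\dots,z_{2k}$ with values in $\Z/M$, written in the colors of $t_1$ and $t_2$.
\end{itemize}
Attach the following gadgets, each of which also requires its registers to hold valid strings.
\begin{enumerate}
\item[(a$_i$)] The terminals are $s_{i1},s_{i2},s_{i3},t_4,\dots,t_N$, together with $u_i$, $f_i$ and $f_i'$. The first $N$ terminals have distinct colors; $u_i$ has the color of some $s_{ij}$; and $f_i+f_i'$ is the $j$th standard basis vector.
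\item[(b$_i$)] The terminals are the palette, $s_{i1},s_{i2},s_{i3}$, $f_i$, $z_{2i-2}$ and $z_{2i-1}$. For some $\pi_i\in S_3$, each $s_{ij}$ has color $\pi_i(j)$; and
\[
z_{2i-1}-z_{2i-2}=\sum_{j=1}^3(f_i)_j\,w(\pi_i(j)).
\]
\item[(b$_i'$)] The same, with $f_i',z_{2i-1},z_{2i}$ in place of $f_i,z_{2i-2},z_{2i-1}$.
\item[(c)] The terminals are the palette, $z_0$ and $z_{2k}$; and $z_{2k}-z_0=k$.
\end{enumerate}

In a normalized coloring $c$, each $c(u_i)$ lies in $\{1,2,3\}$, and $z_{2i}-z_{2i-2}=w(c(u_i))$. By (c) and the size of $M$,
\begin{equation}\label{eq:sum}
\sum_{i=1}^kw(c(u_i))=k.
\end{equation}
Conversely, any choice of the $c(u_i)$ satisfying~\eqref{eq:sum} extends to a normalized coloring. We make the extension at random. Choose the $\pi_i$, the $f_i$ and $z_0$ uniformly and independently. These determine the other registers. Then fill in each gadget by the extension chosen in Lemma~\ref{lem:gadget}.

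\emph{A signed measure.} Consider two ways of choosing the $c(u_i)$. In the first, all of them equal $2$. In the second, a uniformly random one equals $3$ and the others equal $1$. Extending at random gives two probability measures on the normalized colorings; let $\lambda$ be the first minus the second. For a vertex $v$, let $\lambda_v\in\C^N$ be the pushforward of $\lambda$ under $c\mapsto c(v)$. Each $\lambda_{u_i}$ equals
\[
\nu=\Bigl(-\frac{k-1}k,\ 1,\ -\frac1k,\ 0,\dots,0\Bigr).
\]
We claim that every $\lambda_v$ is a multiple of $\nu$.

The terminal colors of the gadgets (b$_i$), (b$_i'$) and (c) are determined by $(\pi_i,f_i,z_{2i-2})$, by $(\pi_i,f_i',z_{2i-1})$ and by $z_0$, respectively. Each of these is uniformly distributed, whatever the colors of $u_1,\dots,u_k$ may be. So $\lambda_v=0$ for all $v$ in these gadgets. Now let $v$ lie in the gadget (a$_i$). Given the colors of $u_1,\dots,u_k$, the distribution of $c(v)$ depends only on $c(u_i)$. This defines a linear map $\Phi\colon\C^3\to\C^N$ with $\lambda_v=\Phi(\nu)$. Replacing $(c(u_i),\pi_i)$ by $(\sigma c(u_i),\sigma\pi_i)$, for $\sigma\in S_3$, composes all terminal colors of (a$_i$) with $\sigma$. Since the extension is equivariant, so is $\Phi$. The vector $\nu$ lies in the two-dimensional irreducible representation of $S_3$, which occurs once in $\C^N$. By Schur's lemma $\Phi(\nu)$ is a multiple of $\nu$, proving the claim.

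\emph{The drop in rank.} Let $B(r)$ be the matrix whose rows are indexed by the normalized colorings and whose columns are the functions $1$ and $x_v$ on $Y_G(r)$. It is affine linear in $r$, and has rank $\dim\Filt_1(Y_G(r))$. Suppose that $r_3-r_1=k(r_2-r_1)$, that is, $\nu\cdot r=0$. Then $r_j=r_1+(r_2-r_1)w(j)$ for $j\leq3$, so by~\eqref{eq:sum} the function $\sum_ix_{u_i}$ is constant on $Y_G(r)$. This relation is a column vector $a$ with $B(r)a=0$. By the claim, and because $\lambda$ has total mass zero, $\lambda B(r)=0$ as well. Choose $r'\in\C^N$ with $\nu\cdot r'=1$. Then
\[
\lambda\,B(r+\tau r')\,a=k\tau .
\]
Take an invertible square submatrix $B_0$ of $B(r)$ of maximal size. Border the corresponding submatrix of $B(r+\tau r')$ by the combination of rows given by $\lambda$ and the combination of columns given by $a$. The result has the form
\[
\begin{pmatrix}B_0+O(\tau)&O(\tau)\\O(\tau)&k\tau\end{pmatrix},
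\]
with determinant $k\tau\det B_0+O(\tau^2)$. So for small $\tau\neq0$ the rank of $B(r+\tau r')$ exceeds that of $B(r)$, and $r$ is $G$-special.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chromatic}]
The tuples of distinct numbers lying on the hyperplanes of Lemma~\ref{lem:hyperplane}, for $k=2,3,\dots$, form a Zariski dense subset of $\C^N$. By Lemmas~\ref{lem:special} and~\ref{lem:hyperplane}, if an equivalence class contains a potential whose roots form such a tuple, then the roots of all its members lie in a proper Zariski closed subset. Finitely many such classes cannot cover a dense set.
\end{proof}

\section{Some constructions from Khovanov--Rozansky homology}\label{sec:KR}

We now recall what we need about the deformed complexes (Section~\ref{ssec:complex}) and their behavior under a crossing change (Section~\ref{ssec:triangle}). Nothing in this section is new.

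\subsection{The deformed complex}\label{ssec:complex}

Let $D$ be an oriented link diagram. Let $\Cx_p(D)$ be the Khovanov--Rozansky complex of $D$ over $\C[h]$, built from matrix factorizations of an antiderivative of $P$. It is a specialization of Krasner's equivariant complex~\cite{Krasner10}; see also~\cite{KR,Wu09,Wu15,LL}. Write $H_p^i(D)$ for its homology in homological degree $i$. The quantum grading is twice the grading used in Section~\ref{sec:graphs}. All maps below are homogeneous, and we suppress overall shifts of the quantum grading. We use the following standard properties.

\begin{enumerate}
\item\label{it:basic} $\Cx_p(D)$ is a bounded complex of finitely generated free graded $\C[h]$-modules. It vanishes in homological degrees greater than the number of positive crossings of $D$. A crossingless circle is assigned $A=\C[h,x]/(P(x))$, and a split union is assigned the tensor product over $\C[h]$.
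\item\label{it:dots} A point of $D$ determines a chain endomorphism $x$, and these endomorphisms commute. Points on the same component act equally on homology. Reidemeister moves induce homotopy equivalences which commute with the action of points away from the move. Thus $H_p^i(L)$ is a module over a polynomial ring with one variable for each component of the link $L$.
\item\label{it:crossing} Let $D_+$, $D_-$, $D_0$ and $D_\times$ agree outside a disk, in which they have a positive crossing, a negative crossing, its oriented resolution, and a wide edge, respectively. There are chain maps $\chi_0\colon\Cx_p(D_0)\to\Cx_p(D_\times)$ and $\chi_1\colon\Cx_p(D_\times)\to\Cx_p(D_0)$, commuting with the action of points, such that
\[
\Cx_p(D_+)=\Cone(\chi_0)[-1],\qquad\Cx_p(D_-)=\Cone(\chi_1),\qquad\chi_1\chi_0=\pm(x-x').
\]
Here $x$ and $x'$ correspond to points on the two arcs of $D_0$ in the disk.
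\item\label{it:clasp} Suppose that two oppositely directed strands form a clasp with two positive crossings. The complex of this tangle is homotopy equivalent to
\[
e\xrightarrow{\ x-x'\ }e\xrightarrow{\ \text{saddle}\ }\mathbf 1
\]
in homological degrees $0,1,2$, where $\mathbf 1$ is the pair of unclasped strands and $e$ is the other crossingless tangle (\cite{Krasner09}; see~\cite{LL} for general potentials). Such equivalences can be applied simultaneously to disjoint clasps. A saddle which splits a circle induces, up to a nonzero scalar, the $A$-linear map $A\to A\otimes A$ with $1\mapsto P[x,y]$.
\end{enumerate}

Setting $h=0$ gives the $\slN$ complex of~\cite{KR}, which does not depend on $p$. Setting $h=1$ gives the deformed complex, filtered by the images of the homogeneous parts of $\Cx_p(D)$. We denote its homology, with the induced filtration, by $\overline H_p^{\,i}(L)$. The spectral sequence of this filtration is the \emph{Lee--Gornik spectral sequence}.

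By Smith normal form, $\Cx_p(D)$ is homotopy equivalent to a direct sum of shifted copies of $\C[h]$ and of complexes $\C[h]\xrightarrow{h^\ell}\C[h]$ with $\ell\geq1$. Each summand of the second kind gives a nonzero differential in the spectral sequence, which changes the quantum grading by $2\ell$; we say that it has \emph{length} $\ell$. These account for all the differentials (compare~\cite{Wu15}). So the greatest length of a nonzero differential is
\[
\ord_p(L)=\min\{\ell\geq0\mid h^\ell\text{ annihilates the $\C[h]$-torsion of }H_p^*(L)\}.
\]
For $p=x^N-1$ the complex is defined over $\C[h^N]$, so every length is a multiple of $N$. The collapse conjecture says that $\ord_{x^N-1}(L)\leq N$ for every link $L$.

\subsection{The crossing change sequence}\label{ssec:triangle}

The next lemma is the deformed version of Rasmussen's skein sequence~\cite[Lemma 7.6]{Rasmussen}.

\begin{lemma}\label{lem:triangle}
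With notation as in~\eqref{it:crossing}, let $Z$ be the cone of $x-x'\colon\Cx_p(D_0)\to\Cx_p(D_0)$. There is a long exact sequence
\[
\cdots\to H_p^{i+1}(D_+)\to H^i(Z)\to H_p^i(D_-)\to H_p^{i+2}(D_+)\to\cdots,
\]
whose maps commute with the action of points outside the disk.
\end{lemma}

\begin{proof}
The cones of two maps and of their composite form an exact triangle
\[
\Cone(\chi_0)\to\Cone(\chi_1\chi_0)\to\Cone(\chi_1)\to\Cone(\chi_0)[1].
\]
Now use~\eqref{it:crossing}.
\end{proof}

\section{A link for every graph}\label{sec:links}

In this section we realize coloring rings as link homology groups. We treat planar graphs first (Section~\ref{ssec:planar}), since there the argument can be seen directly in the cube of resolutions. The general case is in Section~\ref{ssec:general}.

\subsection{Planar graphs}\label{ssec:planar}

Let $G=(V,E)$ be drawn in the plane. Draw a small counterclockwise circle around each vertex. Along each edge, push the two circles together and join them by a clasp with two positive crossings. Call the resulting diagram $D_G$. It has $2|E|$ crossings. It is alternating, because every strand meets the overcrossing and the undercrossing of a clasp in the same order.

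\begin{proposition}\label{prop:planar}
There is a graded isomorphism $H_p^{2|E|}(D_G)\cong R_p(G)$, up to a shift.
\end{proposition}

\begin{proof}
Apply~\eqref{it:clasp} at every clasp. The resulting complex vanishes above degree $2|E|$. In degree $2|E|$ every clasp is replaced by $\mathbf 1$, which gives $A^{\otimes V}$. In degree $2|E|-1$ exactly one clasp, say the one along $uv$, is replaced by $e$, so that the circles at $u$ and $v$ are merged. The differential splits them again, and its image on this summand is the ideal generated by $P[x_u,x_v]$. So the cokernel is $R_p(G)$.
\end{proof}

\subsection{Arbitrary graphs}\label{ssec:general}

Planar graphs are too easy to color to be of much use for large $N$. For other graphs we have the following.

\begin{theorem}\label{thm:realize}
For every graph $G=(V,E)$ there is a link $L_G$, with components indexed by $V$, such that for every potential $p$ we have $H_p^i(L_G)=0$ for $i>2|E|$, and
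\[
H_p^{2|E|}(L_G)\cong R_p(G)
\]
as graded modules, up to a shift which depends only on $L_G$ and $N$.
\end{theorem}

The class $\psi_G$ from the introduction is the one corresponding to $1\in R_p(G)$.

\begin{corollary}\label{cor:filtered}
Up to the same shift, $\overline H_p^{\,2|E|}(L_G)$ is the space of functions on $X_p(G)$, filtered by the subspaces $\Filt_d(X_p(G))$.
\end{corollary}

\begin{proof}
Since $H_p^{2|E|+1}(L_G)=0$, the universal coefficient theorem identifies $\overline H_p^{\,2|E|}(L_G)$ with $H_p^{2|E|}(L_G)/(h-1)$. Each homogeneous part of $\Cx_p$ maps isomorphically onto a level of the filtered complex. So the filtration on homology is by the images of the homogeneous parts of $R_p(G)$, and Lemma~\ref{lem:ring} applies.
\end{proof}

The proof of Theorem~\ref{thm:realize} rests on the following lemma. It says that, in the top homological degree, a sufficiently twisted band contributes a single local relation, no matter how it is knotted or linked with the rest of the diagram. (The effect of twisting a band on Khovanov homology is also studied in~\cite{Wang}.)

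\begin{lemma}\label{lem:band}
Let $L$ be a link with $H_p^i(L)=0$ for $i>d$, where $d\geq0$. Join two different components of $L$, with variables $x$ and $x'$, by a band compatible with the orientations. Let $D^0$ be a diagram of the result, with $n$ positive crossings. Let $D^m$ be obtained by inserting $m$ full twists in the band, creating $2m$ negative crossings. If $m>n$, then $H_p^i(D^m)=0$ for $i>d$, and
\[
H_p^d(D^m)\cong H_p^d(L)\big/(x-x')H_p^d(L)
\]
as graded modules over the variables of $L$, up to a shift.
\end{lemma}

\begin{proof}
For $j\geq1$, apply Lemma~\ref{lem:triangle} at one of the new crossings of $D_-=D^j$. Changing this crossing removes a full twist, so $D_+$ is isotopic to $D^{j-1}$. The two sides of the band are oppositely directed, so the oriented resolution cuts the band, and $D_0$ is a diagram of $L$. By~\eqref{it:dots} and the hypothesis on $L$, we have $H^i(Z)=0$ for $i>d$, while $H^d(Z)$ is the cokernel of $x-x'$ on $H_p^d(L)$.

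It follows that $H_p^i(D^j)$ injects into $H_p^{i+2}(D^{j-1})$ for $i>d$. By~\eqref{it:basic} and induction on $j$,
\[
H_p^i(D^j)=0\qquad\text{for }i>\max(d,\,n-2j).
\]
If $m>n$, then both $D^{m-1}$ and $D^m$ have no homology above degree $d$. In particular $H_p^{d+1}(D^{m-1})=H_p^{d+2}(D^{m-1})=0$, and so $H^d(Z)\to H_p^d(D^m)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Begin with a split union of positive Hopf links, one for each edge $\eta=uv$, whose components are labeled $(\eta,u)$ and $(\eta,v)$. By~\eqref{it:basic} its homology vanishes above degree $2|E|$. By Proposition~\ref{prop:planar}, applied to a disjoint union of edges, its homology in degree $2|E|$ is
\[
\bigotimes_{\eta=uv}\C[h,x_{\eta,u},x_{\eta,v}]\big/\bigl(P(x_{\eta,u}),\,P(x_{\eta,v}),\,P[x_{\eta,u},x_{\eta,v}]\bigr),
\]
the tensor product being over $\C[h]$.

For each vertex $v$, fuse the components labeled $(\eta,v)$ into one. Do this one band at a time, choosing each band arbitrarily and then twisting it as in Lemma~\ref{lem:band}. The number of twists needed is read from a diagram, so the resulting link $L_G$ does not depend on $p$. By the lemma, the homology continues to vanish above degree $2|E|$. In degree $2|E|$ the effect is to identify all the variables $x_{\eta,v}$ with a single variable $x_v$, which gives $R_p(G)$.

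Finally, $H_p^{2|E|}(L_G)/(h)$ is the undeformed $\slN$ homology in degree $2|E|$, again by the universal coefficient theorem. The quantum grading of $1\in R_p(G)$ is the lowest one in this group, so it is independent of $p$.
\end{proof}

\section{Consequences for the spectral sequence}\label{sec:consequences}

We can now prove the results described in the introduction.

\subsection{Long differentials}

\begin{theorem}\label{thm:long}
Let $N\geq3$.
\begin{enumerate}
\item[(a)] The collapse conjecture for $\slN$ is false. More precisely, for $p=x^N-1$ there is a link with $N+1$ components whose Lee--Gornik spectral sequence has a nonzero differential of length at least $2N$. For $N=3$, the twelve-crossing alternating diagram $D_{K_4}$ gives such a link.
\item[(b)] For every $\ell$ there is a link $L$ such that, for every potential $p$ of degree $N$, the Lee--Gornik spectral sequence of $L$ has a nonzero differential of length greater than $\ell$.
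\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be a graph with no coloring. By Theorem~\ref{thm:realize} and Lemma~\ref{lem:ring}, the class $\psi_G$ is torsion, and the least power of $h$ which kills it is $h^{\ell_p(G)}$. Hence
\[
\ord_p(L_G)\geq\ell_p(G).
\]
For planar $G$ the same holds for $D_G$, by Proposition~\ref{prop:planar}.

For (a), take the complete graph $G=K_{N+1}$, which is planar when $N=3$. Proposition~\ref{prop:first} gives $\ord_p>N$, and $\ord_p$ is a multiple of $N$. For (b), take the graph $G_m$ of Proposition~\ref{prop:unbounded}, with $3m/8-1>\ell$.
\end{proof}

In particular, Lee's theorem that the spectral sequence of an alternating link collapses after its first differential does not extend from $\mathfrak{sl}_2$ to $\mathfrak{sl}_3$.

\subsection{Dependence on the potential}

Call two potentials $p,p'$ of degree $N$ \emph{equivalent} if $\overline H_p^{\,i}(L)\cong\overline H_{p'}^{\,i}(L)$ as filtered vector spaces, for every link $L$ and every $i$. This holds in particular if their filtered complexes are homotopy equivalent for every link.

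\begin{theorem}\label{thm:classes}
For each $N\geq3$ there are infinitely many pairwise inequivalent potentials of degree $N$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:filtered}, equivalent potentials are chromatically equivalent. Now apply Proposition~\ref{prop:chromatic}.
\end{proof}

We end by noting two limits of the method.

\begin{remark}
The hypothesis $N\geq3$ is needed. For $p=x^2-1$ the edge relations are $x_u+x_v=0$. A graph with no $2$-coloring contains an odd cycle, along which $x_v=0$, and so $h^2=0$ in its coloring ring. Thus the counterexample of~\cite{MM} has a different origin.
\end{remark}

\begin{remark}\label{rem:knots}
One could use Lemma~\ref{lem:band} to fuse $L_G$ into a knot. This identifies all of the variables, and the top homology becomes $\C[h,x]/(P,\partial_xP)$, which for Gornik's potential is killed by $h^N$. So our argument proves neither Theorem~\ref{thm:long} nor Theorem~\ref{thm:classes} with links replaced by knots.
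\end{remark}

\end{document}
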